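\documentclass[abstract=true]{scrartcl}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand\Z{\mathbb{Z}}
\newcommand\Tcal{\mathcal{T}}
\newcommand\Vcal{\mathcal{V}}
\newcommand\Xcal{\mathcal{X}}
\newcommand\rin{\mathrm{in}}
\newcommand\rout{\mathrm{out}}

\title{Self-avoiding walks and thick ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lehner and Lindorfer proved that the generating function of self-avoiding walks on a locally finite, connected, quasi-transitive graph $G$ is algebraic whenever all ends of $G$ are thin. We prove a converse. Assume that $G$ is amenable, or that its cycle space is generated by cycles of bounded length. If $G$ has a thick end, then some quasi-transitive graph quasi-isometric to $G$ has a self-avoiding walk generating function which is not algebraic, and not even D-finite.

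It follows that a finitely generated group which is finitely presented or amenable is virtually free if and only if this generating function is algebraic for every graph on which the group acts freely and quasi-transitively. It also follows that in every dimension $d\ge 2$ there is a lattice whose self-avoiding walk generating function is not D-finite.
\end{abstract}

\section{Introduction}

A walk on a graph is \emph{self-avoiding}, or a \emph{SAW}, if it never returns to a vertex it has already visited. We refer to Madras and Slade~\cite{MS} for the background of this model. For a locally finite graph $G$ and a vertex $o$, let $c_n(o)$ count the SAWs of length $n$ which start at $o$, and let
\[
F_{G,o}(z)=\sum_{n\ge1}c_n(o)z^n
\]
be the \emph{SAW-generating function}. We are interested in how the analytic nature of this series depends on the large scale geometry of $G$. Our graphs will be \emph{quasi-transitive}, meaning that their automorphism groups have finitely many orbits of vertices.

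The positive results concern graphs which look like lines or trees from far away. A \emph{$d$-dimensional lattice} is a connected, locally finite graph with a free, quasi-transitive action of $\Z^d$. Alm and Janson~\cite{AJ} proved that $F_{G,o}$ is rational for all one-dimensional lattices. Call an end of a graph \emph{thick} if it contains infinitely many disjoint rays, and \emph{thin} otherwise. Extending work of Lindorfer and Woess~\cite{LW}, Lehner and Lindorfer~\cite[Theorem 1.1]{LL} proved that $F_{G,o}$ is algebraic for every simple, locally finite, connected, quasi-transitive graph all of whose ends are thin. Their methods were developed further by Lehner, Lindorfer and Panagiotis~\cite{LLP} to determine the asymptotics of $c_n(o)$ on graphs with several ends.

For the \emph{language} of SAWs on a deterministically labelled graph, \cite{LL} also contains a converse: a thick end prevents it from being multiple context-free. This says nothing about $F_{G,o}$, since a complicated language may have a simple generating function, and much less is known about the series. Recall that a power series is \emph{D-finite} if it satisfies a non-trivial linear differential equation with polynomial coefficients; all algebraic series do. There is numerical evidence that SAWs on the square lattice do not have a D-finite generating function~\cite{CG}, and Rechnitzer~\cite{Rec} proved the corresponding statement for the two-variable generating function of self-avoiding polygons. Martineau~\cite{Mar} showed that the radius of convergence of $F_{G,o}$ takes uncountably many values on Cayley graphs. So non-algebraic examples exist, but this gives no information about any prescribed geometry. To our knowledge, no lattice has been proved to have a non-algebraic SAW-generating function.

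Our main result turns the algebraicity theorem of~\cite{LL} into a characterisation of thin ends. We call a graph \emph{almost finitely presented} if its cycle space is generated by cycles of bounded length. Examples are lattices, hyperbolic graphs and Cayley graphs of finitely presented groups.

\begin{thm}\label{thm:main}
Let $G$ be a simple, locally finite, connected, quasi-transitive graph which is almost finitely presented or amenable. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item All ends of $G$ are thin.
\item $F_{H,o}$ is algebraic for every simple, locally finite, connected, quasi-transitive graph $H$ quasi-isometric to $G$ and every $o\in V(H)$.
\item $F_{H,o}$ is D-finite for every such $H$ and $o$.
\end{enumerate}
\end{thm}

The new implication is the one from (iii) to (i). What we prove is more precise, and keeps track of the acting group.

\begin{thm}\label{thm:equivariant}
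Let $G$ be as in Theorem~\ref{thm:main} and let $\Gamma$ act quasi-transitively on $G$. If $G$ has a thick end, then $\Gamma$ acts quasi-transitively on a simple, locally finite, connected graph $H$ quasi-isometric to $G$ which has vertices $o,o'$ such that $F_{H,o}-F_{H,o'}$ is not D-finite. If the action on $G$ is free, then so is the action on $H$.
\end{thm}

For $\Gamma=\Z^d$ this shows that the result of Alm and Janson has no analogue in higher dimensions.

\begin{cor}\label{cor:lattice}
For every $d\ge2$ there are a $d$-dimensional lattice $H$ and a vertex $o$ such that $F_{H,o}$ is not D-finite.
\end{cor}

In the case of groups, it is enough that a subgroup satisfies the hypothesis.

\begin{thm}\label{thm:groups}
Let $\Gamma$ be a finitely generated group. Assume that $\Gamma$ has a finitely generated subgroup which is finitely presented or amenable, but not virtually free. Then $\Gamma$ acts freely and quasi-transitively on a simple, locally finite, connected graph $H$ such that $F_{H,o}$ is not D-finite for some vertex $o$.

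In particular, if $\Gamma$ itself is finitely presented or amenable, then $\Gamma$ is virtually free if and only if all graphs of this kind have algebraic SAW-generating functions.
\end{thm}

Two stronger statements remain open. Firstly, we do not show that \emph{every} quasi-transitive graph with a thick end has a non-algebraic SAW-generating function. The graphs we construct are not transitive, and the square lattice is not covered. Secondly, we do not know whether Theorem~\ref{thm:main} holds for graphs which are neither amenable nor almost finitely presented. By Theorem~\ref{thm:groups}, a Cayley graph can only be a counterexample if all finitely presented subgroups and all finitely generated amenable subgroups of the group are virtually free.

Our approach is to avoid computing any single SAW-generating function. We construct graphs in which almost all walks cancel in the difference $F_{H,o}-F_{H,o'}$, and in which we can prescribe the walks that survive. Section~\ref{sec:networks} shows that such a difference can count paths in an arbitrary invariant \emph{directed} graph with \emph{signed} weights. Section~\ref{sec:configs} deduces that it can count labelled finite subtrees subject to arbitrary local constraints. These two sections apply to all quasi-transitive graphs. In Section~\ref{sec:thick} we use a thick end to find constraints for which the count is not D-finite. In the almost finitely presented case they single out balls, and the series has unbounded gaps. In the amenable case they penalise boundary relative to volume, and the series is smooth at its dominant singularity. The main results are proved in Section~\ref{sec:proofs}.

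Several ideas come from earlier work. Gadgets with cancelling signs go back to Valiant~\cite{Val}. Garrabrant and Pak~\cite{GP} disproved D-finiteness for walks on a linear group by simulating an automaton. Bell and Mishna~\cite{BM} used amenability and super-polynomial corrections to exponential growth to show that certain cogrowth series are not D-finite. Our amenable example is modelled on the surface order decay of finite clusters in supercritical percolation, found by Kunz and Souillard~\cite{KS}.

\section{Basic background}\label{sec:basics}

We write $[n]$ for the set $\{1,\dots,n\}$.

\subsection{Graph theory}

All graphs are simple and locally finite. We write $d(u,v)$ for the graph distance, $B_r(v)$ for the ball of radius $r$ around $v$, and $N(v)$ for the set of neighbours of $v$. For a vertex set $A$, let $\partial A$ consist of the vertices in $A$ which have a neighbour outside $A$. A graph is \emph{amenable} if $\inf\abs{\partial A}/\abs{A}=0$, where $A$ ranges over the finite non-empty vertex sets. Cycle spaces are taken over $\mathbb F_2$.

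Quasi-isometries between connected graphs of bounded degree preserve amenability. They also induce bijections between the ends which preserve thickness, see~\cite[Lemma 21.4]{Woe}. If a connected quasi-transitive graph has only one end, then this end is thick~\cite[Proposition 5.6]{Tho}.

From now on $G$ is a connected graph and $\Gamma$ is a group acting quasi-transitively on $G$. A \emph{set over $G$} is a set $\Omega$ with an action of $\Gamma$ and an equivariant map $\pi\colon\Omega\to V(G)$ whose fibres are finite. A \emph{graph over $G$} is a graph, possibly disconnected, whose vertex set is a set over $G$ and on which $\Gamma$ acts by automorphisms.

\begin{lem}\label{lem:over}
Let $H$ be a non-empty graph over $G$. Then $\Gamma$ acts quasi-transitively on $H$, and it acts freely if it does so on $G$. If $H$ is connected, then $\pi$ is a quasi-isometry.
\end{lem}
\begin{proof}
The first two claims are immediate. There are finitely many orbits of edges of $H$, so $\pi$ is Lipschitz. Its image is invariant, so there is $b$ such that every vertex of $G$ lies within distance $b$ of it. The pairs $(x,y)$ with $d_G(\pi x,\pi y)\le 2b+1$ form finitely many orbits. If $H$ is connected, their distances in $H$ are therefore bounded. Following a geodesic of $G$ gives $d_H(x,y)\le C(d_G(\pi x,\pi y)+1)$ for a constant $C$ and all $x,y$.
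\end{proof}

We use tree decompositions only once, and follow the terminology of~\cite[Section 3]{LL}. The \emph{torso} of a part is obtained from the subgraph induced by this part by turning its adhesion sets into cliques.

\begin{thm}\label{thm:decomp}
If $G$ is almost finitely presented and has a thick end, then it has a $\Gamma$-invariant tree decomposition $(\Tcal,\Vcal)$ with the following properties. The adhesion sets are finite, each of them belongs to only finitely many edges of $\Tcal$, there are finitely many $\Gamma$-orbits on $E(\Tcal)$, and some torso has exactly one end.
\end{thm}

Indeed, $G$ is accessible by a theorem of Hamann~\cite{Ham}. The decomposition is then given by Corollary 3.2 and properties (P1)--(P3) in~\cite{LL}. The proof of (P3) shows that every infinite part gives rise to a one-ended graph, which is quasi-isometric to its torso.

\subsection{Power series}

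We recall some facts from~\cite{Sta}. A series $\sum a_nt^n$ is D-finite if and only if its coefficients satisfy a recurrence $\sum_{i=0}^kp_i(n)a_{n+i}=0$ with polynomials $p_i$ and $p_k\ne0$. D-finite series form a vector space which contains the algebraic series. If $az^bf(cz^e)$ is D-finite, where $a,c\neq0$, $b\in\Z$ and $e$ is a positive integer, then so is $f$.

We need two obstructions to D-finiteness.

\begin{lem}\label{lem:gaps}
A D-finite series with arbitrarily long runs of vanishing coefficients is a polynomial.
\end{lem}
\begin{proof}
Beyond the last zero of $p_k$, any $k$ consecutive vanishing coefficients force all later ones to vanish.
\end{proof}

\begin{lem}\label{lem:flat}
Let $f$ be a D-finite series with non-negative integer coefficients and radius of convergence $0<\rho<\infty$. Then some derivative of $f$ is unbounded on $(0,\rho)$.
\end{lem}
\begin{proof}
The series $f$ is a $G$-function in the sense of Siegel. By the theorem of Andr\'e, Chudnovsky and Katz, see~\cite[Section 4.1]{FR}, its minimal differential equation is Fuchsian with rational exponents. Thus for $t<\rho$ close to $\rho$, the function $f$ is a finite sum of terms $(\rho-t)^\alpha\log^j(\rho-t)f_{\alpha,j}(t)$ with $\alpha\in\mathbb Q$, $j\geq0$ and $f_{\alpha,j}$ holomorphic at $\rho$. By Pringsheim's theorem $f$ is singular at $\rho$. So its expansion contains a term $(\rho-t)^\beta\log^j(\rho-t)$ in which $j\ge1$ or $\beta$ is not a non-negative integer. If $\beta$ is minimal among these terms, then every derivative of order greater than $\beta$ is unbounded.
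\end{proof}

\section{Networks}\label{sec:networks}

Call a power series $Z$ \emph{realisable} if there are a connected graph $H$ over $G$ and vertices $o,o'$ of $H$ such that
\[
F_{H,o}(z)-F_{H,o'}(z)=az^bZ(cz^e)
\]
for some non-zero rationals $a,c$, an integer $b$ and a positive integer $e$. If $at^bZ(ct^e)$ is realisable, then so is $Z$. Our eventual aim is to find a realisable series which is not D-finite.

A \emph{network} $D=(\Omega,w)$ consists of a set $\Omega$ over $G$ and a $\Gamma$-invariant function $w\colon\Omega\times\Omega\to\Z$ which vanishes on the diagonal and has finitely many non-zero entries in every row and column. The pairs with $w(x,y)\ne0$ are its \emph{arcs}. A \emph{path} $p$ in $D$ is a sequence of distinct elements in which consecutive ones form an arc. We write $\abs p$ for its number of arcs and $w(p)$ for the product of their weights. Given $s\in\Omega$ and a $\Gamma$-invariant set $Y\subseteq\Omega$ of \emph{targets}, put
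\[
Z_D(t)=\sum_{p}w(p)\,t^{\abs p},
\]
where $p$ ranges over the paths from $s$ to $Y$.

\subsection{Directions and signs}

This subsection is devoted to the following result, which is the key to all others.

\begin{pro}\label{pro:network}
For every network $D$, every $s$ and every $Y$ as above, $Z_D$ is realisable.
\end{pro}

Let $\hat\Omega=\{\hat x\colon x\in\Omega\}$ be a copy of $\Omega$ and let $\Omega^+=\Omega\uplus\hat\Omega\uplus V(G)$. For each $x\in\Omega^+$ take two vertices $x_0,x_1$, which form the \emph{site} of $x$. A \emph{positive link} from $x$ to $y$ is the union of two \emph{halves}. For $i\in\{0,1\}$, half $i$ has a new vertex $m_i$, called its \emph{centre}, and consists of
\begin{itemize}
\item the edge $x_im_i$,
\item two paths of length 2 from $m_i$ to $y_i$ and one path of length 2 from $m_i$ to $y_{1-i}$, and
\item a path of length 3 from $x_i$ to $y_{1-i}$.
\end{itemize}
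All inner vertices of these paths are new, see Figure~\ref{fig:link}. A \emph{negative link} is defined in the same way with $y_0$ and $y_1$ exchanged.

\begin{figure}
\centering
\begin{tikzpicture}[v/.style={circle,fill,inner sep=1.3pt}]
\node[v,label=left:$x_0$] (x0) at (0,1.5) {};
\node[v,label=left:$x_1$] (x1) at (0,0) {};
\node[v,label=right:$y_0$] (y0) at (6,1.5) {};
\node[v,label=right:$y_1$] (y1) at (6,0) {};
\node[v,label=above:$m_0$] (m) at (2,1.5) {};
\node[v] (a) at (4,1.9) {};
\node[v] (b) at (4,1.3) {};
\node[v] (c) at (4,0.7) {};
\node[v] (d) at (2,0.3) {};
\node[v] (e) at (4,0) {};
\draw (x0)--(m)--(a)--(y0)--(b)--(m)--(c)--(y1)--(e)--(d)--(x0);
\end{tikzpicture}
\caption{Half $0$ of a positive link. Half $1$ is obtained by exchanging all indices.}
\label{fig:link}
\end{figure}

The vertices of a link outside the two sites form its \emph{interior}. Consider paths in the link whose endpoints lie in the sites and whose other vertices lie in the interior. Such a path is a \emph{crossing} if it joins the two sites, and a \emph{return} if it joins the two vertices of one site. A link from $x$ to $y$ has the following properties.
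\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} For all $i,j$ there are exactly two crossings between $x_i$ and $y_j$. They have length 3 and lie in half $i$.
\item\label{L2} There is no return between $x_0$ and $x_1$. There are four returns between $y_0$ and $y_1$, two through each centre, and they have length 4.
\item\label{L3} If the link is positive, the number of SAWs from $x_i$ to $y_j$ which consist of a crossing followed by a return is $6$ for $j=i$ and $4$ for $j\ne i$. If it is negative, these numbers are exchanged.
\end{enumerate}
To check \ref{L3} for a positive link, note that a crossing through the centre $m_i$ can be followed by two returns, and any other crossing by four. Exactly one of the crossings from $x_i$ to $y_{1-i}$ uses $m_i$, which gives $2+4$ walks ending at $y_i$. Both crossings from $x_i$ to $y_i$ use $m_i$, which gives $2+2$ walks ending at $y_{1-i}$.

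Let $H'$ be the graph formed by all sites and the following links, whose interiors are pairwise disjoint:
\begin{itemize}
\item $\abs{w(x,y)}$ links from $x$ to $y$ with the sign of $w(x,y)$, for all $x,y\in\Omega$;
\item one positive link from $\hat x$ to $x$, for all $x\in\Omega$;
\item one positive and one negative link from $x$ to $\pi(x)$ for all $x\in\Omega$, and likewise from $u$ to $v$ for every ordered pair of adjacent vertices of $G$.
\end{itemize}
The links of the last kind make $H'$ connected. It is a graph over $G$, where the site of $x$ and the interiors of the links starting at $x$ are projected to the same vertex as $x$. For $x,y\in\Omega^+$, let $w^+(x,y)$ be the sum of the signs of the links from $x$ to $y$. Then $w^+$ agrees with $w$ on $\Omega\times\Omega$, and its only other non-zero values are $w^+(\hat x,x)=1$.

Put $Y_0=\{y_0\colon y\in Y\}$. For a finite set $U\subseteq\Omega^+$ and $x\in U$, let $g_i(x,U)$ be the generating function of SAWs on $H'$ from $x_i$ to $Y_0$ which meet the sites of $U$ only in their first vertex. Here we allow walks of length 0. Let $g=g_0-g_1$.

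\begin{lem}\label{lem:recursion}
We have
\[
g(x,U)=\mathbf 1_{\{x\in Y\}}+2z^7\sum_{y\notin U}w^+(x,y)\,g(y,U\cup\{y\}).
\]
\end{lem}
\begin{proof}
Walks of length 0 contribute the first term. Any other walk counted by $g_i(x,U)$ starts by crossing some link $L$, in either direction, from $x_i$ to a vertex $y_j$ with $y\notin U$. We fix $L$ and distinguish two cases.

Suppose first that the walk does not enter the interior of $L$ again. Then its remainder is an arbitrary SAW from $y_j$ to $Y_0$ which avoids the sites of $U$ and the interior of $L$. The set of these remainders depends neither on $i$ nor on the crossing. By \ref{L1}, such walks contribute equally to $g_0$ and $g_1$, so they cancel.

Suppose now that the walk enters the interior of $L$ again. It has to end in a site, and it cannot revisit the site of $x$. So it makes a return at the site of $y$. Since $y_j$ is visited only once, this return follows the crossing immediately. By \ref{L2}, the link $L$ is directed from $x$ to $y$. Both vertices in the site of $y$ have now been used, so the remainder is counted by $g_{1-j}(y,U\cup\{y\})$. Conversely, every walk counted by this series is a possible remainder, because it could not leave the interior of $L$ after entering it. If $L$ is positive, then by \ref{L3} these walks contribute
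\[
z^7\bigl((6g_0+4g_1)-(4g_0+6g_1)\bigr)(y,U\cup\{y\})=2z^7g(y,U\cup\{y\})
\]
to $g(x,U)$. A negative link gives the opposite sign. Summing over $L$ proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:network}]
The recursion in Lemma~\ref{lem:recursion} determines $g$ coefficient by coefficient. Iterating it gives
\[
g(\hat s,\{\hat s\})=2z^7Z_D(2z^7).
\]

The SAWs from $\hat s_i$ to $Y_0$ which are not counted by $g_i(\hat s,\{\hat s\})$ are those that visit $\hat s_{1-i}$. The site of $\hat s$ lies in just one link. Hence such a walk crosses half $i$ of this link to some $s_j$, runs at once through half $1-i$ and $\hat s_{1-i}$ to $s_{1-j}$, and then avoids the link. For all $i$ and $j$ there are two choices for the first piece, of length 3, and two for the second piece, of length 6. So these walks have the same generating function for $i=0$ and $i=1$.

Obtain $H$ from $H'$ by attaching a leaf to every vertex of $Y_0$. This is a connected graph over $G$. Exchanging the two vertices of every site and the two halves of every link is an automorphism of $H'$, so $F_{H',\hat s_0}=F_{H',\hat s_1}$. The additional SAWs from $\hat s_i$ on $H$ are those ending in a new leaf. They correspond to SAWs on $H'$ from $\hat s_i$ to $Y_0$ which are one step shorter. Therefore
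\[
F_{H,\hat s_0}(z)-F_{H,\hat s_1}(z)=2z^8Z_D(2z^7).\qedhere
\]
\end{proof}

\subsection{Conflicts}

Self-avoidance only prevents a path from using the same element twice. We now allow more general exclusions. A \emph{conflict graph} for a network $D=(\Omega,w)$ is a graph over $G$ with vertex set $\Omega$, and adjacent elements are said to \emph{conflict}. Define $Z_D^*$ like $Z_D$, but sum only over the paths which contain no two conflicting elements.

\begin{pro}\label{pro:conflict}
For every network with a conflict graph, $Z_D^*$ is realisable.
\end{pro}
\begin{proof}
Let $k$ be larger than twice the maximum degree of the conflict graph. To each $x\in\Omega$ we assign a set $R(x)$ of exactly $k$ \emph{resources}. It contains the pairs $(x,y)$ and $(y,x)$ for all $y$ conflicting with $x$, and is filled up with private resources $(x,1),(x,2),\dots$ Then $R(x)$ and $R(y)$ intersect if and only if $x$ and $y$ are equal or conflict. A \emph{slot} is a triple $r=(x,\sigma,j)$, where $x\in\Omega$, $\sigma\colon[k]\to R(x)$ is a bijection and $j\in[k]$. Its resource is $c(r)=\sigma(j)$.

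We define a new network $D'$. Its elements are the resources, a copy $\tilde x$ of every $x\in\Omega$, and four elements $r^\rin,r^+,r^-,r^\rout$ for every slot $r$. Projecting resources and slots via their first coordinate, we obtain a set over $G$. For every slot $r$ there are the arcs
\[
r^\rin\to r^\pm,\qquad c(r)\to r^\pm,\qquad r^-\to c(r),\qquad r^\pm\to r^\rout .
\]
They have weight 1, except that $r^-\to r^\rout$ has weight $-1$. In addition there are the \emph{connecting arcs}
\[
\tilde x\to(x,\sigma,1)^\rin,\qquad (x,\sigma,j)^\rout\to(x,\sigma,j+1)^\rin,\qquad (x,\sigma,k)^\rout\to(y,\tau,1)^\rin
\]
of weight $1$, $1$ and $w(x,y)$, respectively. Paths start at $\tilde s$, and the targets are the elements $(y,\sigma,k)^\rout$ with $y\in Y$.

Call a slot $r$ \emph{loose} for such a path if the path contains $r^\rout$ and only one of $r^+,r^-$. This element then directly precedes $r^\rout$. Replacing it by the other one gives a path of the same length and opposite weight, with the same loose slots. Doing so at the first loose slot is a sign-reversing involution. Hence only paths without loose slots contribute to $Z_{D'}$.

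If such a path contains $r^\rout$, then it contains both $r^+$ and $r^-$. The only possible successor of $r^+$ is $r^\rout$, so $r^-$ is followed by $c(r)$. Then $r^-$ must be preceded by $r^\rin$, and $r^+$ by $c(r)$. In other words, the path contains the segment
\[
r^\rin,\ r^-,\ c(r),\ r^+,\ r^\rout,
\]
which has weight 1. Reading the path backwards from its target, we see that it consists of such segments and connecting arcs. Conversely, a concatenation of this kind is a path if and only if its slots have distinct resources, and in this case no slot is loose.

The remaining paths therefore correspond to conflict-free paths from $s$ to $Y$ in $D$, together with a choice of $\sigma$ for every element. Each element of the path in $D$ accounts for $5k$ arcs of $D'$. Thus $Z_{D'}(t)=k!\,t^{5k}Z_D^*(k!\,t^{5k})$, and Proposition~\ref{pro:network} applies.
\end{proof}

\section{Configurations}\label{sec:configs}

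Let $X$ be a connected, transitive graph of degree $d$ with a root $o$, and let $\Lambda$ be a finite set of labels. A \emph{configuration} $(T,\lambda)$ is a finite subtree $T$ of $X$ containing $o$, together with a map $\lambda\colon V(T)\to\Lambda$. We regard $T$ as rooted at $o$, and give all vertices outside $T$ an extra label $\bot$.

The \emph{view} at $v\in V(T)$ is the tuple $(\lambda(v),p,K,\lambda|_{N(v)})$, where $p$ is the parent of $v$, if there is one, and $K$ is the set of its children. A \emph{local rule} $\phi$ assigns an integer to every tuple of this form. We require that the value does not depend on the names of the vertices. That is, it depends only on $\lambda(v)$ and on the number of neighbours with each label which are a parent, a child, or neither. The \emph{weight} $\phi(T,\lambda)$ of a configuration is the product of the values of its views, and the \emph{partition function} of $\phi$ is
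\[
\Phi(t)=\sum_{(T,\lambda)}\phi(T,\lambda)\,t^{\abs{V(T)}}.
\]
A local rule sees all neighbours of $v$ in $X$, not just those in $T$. In particular, it can demand that they all belong to the tree.

\begin{pro}\label{pro:configs}
If $X$ is a component of a graph over $G$, then the partition function of every local rule on $X$ is realisable.
\end{pro}
\begin{proof}
Let $\Xcal$ be the union of the translates of $X$, again a graph over $G$. We construct a network whose conflict-free paths traverse configurations by depth-first search.

A \emph{record} at a vertex $v$ of $\Xcal$ consists of a label $l\in\Lambda$, an optional parent $p\in N(v)$, a set $K\subseteq N(v)$ of children not containing the parent, a \emph{guess} $\tau\colon N(v)\to\Lambda\cup\{\bot\}$, and a linear order on $N(v)$. The children are numbered according to this order. Records at adjacent vertices are \emph{compatible} if each of them guesses the label of the other correctly.

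Compatibility puts no restriction on the guesses for vertices outside the tree. We correct this with signed weights. Define $\psi$ by the equations
\begin{equation}\label{eq:inversion}
\phi(l,p,K,\sigma)=\sum_\tau\psi(l,p,K,\tau)\qquad\text{for all }\sigma\colon N(v)\to\Lambda\cup\{\bot\},
\end{equation}
where $\tau$ ranges over the guesses which agree with $\sigma$ wherever $\sigma\ne\bot$. Every $\tau\ne\sigma$ in this sum takes the value $\bot$ less often than $\sigma$. So by induction there is a unique solution $\psi$. It is integer valued and, by uniqueness, invariant under $\Gamma$. We regard $\psi$ as a function of records which ignores the linear order.

The network $D$ has an element $\bar v$ for every vertex $v$ of $\Xcal$. For every record $\alpha$ with $k(\alpha)$ children it has the \emph{states} $(\alpha,j)$, where $0\le j\le k(\alpha)$. Two states conflict if they belong to different records at the same vertex, or to incompatible records at adjacent vertices. For each record $\alpha$ at $v$ without a parent, there is an arc $\bar v\to(\alpha,0)$ of weight $\psi(\alpha)$, and $(\alpha,k(\alpha))$ is a target. Whenever $\alpha$ is a record at $v$ with $j$-th child $u$ and $\beta$ is a record at $u$ with parent $v$, there are arcs
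\[
(\alpha,j-1)\to(\beta,0)\quad\text{of weight }\psi(\beta),\qquad(\beta,k(\beta))\to(\alpha,j)\quad\text{of weight }1 .
\]

Consider a conflict-free path from $\bar o$ to a target. It uses only one record at each vertex it visits. We claim by induction that it performs a depth-first search. From a state $(\alpha,j)$ with $j<k(\alpha)$, it moves to a state $(\beta,0)$ at the next child. This child has not been visited before, since otherwise the first visit would have used the same state. From the state $(\alpha,k(\alpha))$ it moves back to the parent. There it must use the same record as before, and the index shows that this child has been dealt with. If there is no parent, then we are at $o$ and the path ends.

Consequently these paths are in bijection with finite subtrees $T$ rooted at $o$ that carry a record at each vertex, such that the parents and children in the records are those in $T$ and records at adjacent vertices of $X$ are compatible. If $T$ has $n$ vertices, then the path has $2n-1$ arcs and its weight is the product of the values of $\psi$.

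Now fix $T$ and the labels $\lambda$. The linear orders can be chosen in $(d!)^n$ ways. The guess at $v$ has to agree with $\lambda$ on $N(v)\cap V(T)$ and is otherwise free. By~\eqref{eq:inversion}, summing over the guesses gives $\phi(T,\lambda)$. Hence $Z_D^*(t)=t^{-1}\Phi(d!\,t^2)$, and Proposition~\ref{pro:conflict} applies.
\end{proof}

\section{Partition functions and thick ends}\label{sec:thick}

The goal of this section is the following statement.

\begin{thm}\label{thm:rule}
Let $G$ be almost finitely presented or amenable, and assume that $G$ has a thick end. Then some graph over $G$ has a transitive component $X$ with a local rule whose partition function is not D-finite.
\end{thm}

The two cases are independent of each other and are treated in the two subsections.

\subsection{Almost finitely presented graphs}

We start with a standard reduction to one end and to cycles of length 3.

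\begin{lem}\label{lem:triangles}
If $G$ is almost finitely presented and has a thick end, then some graph over $G$ has a transitive, one-ended component $X$ whose cycle space is generated by triangles.
\end{lem}
\begin{proof}
Take $(\Tcal,\Vcal)$ as in Theorem~\ref{thm:decomp} and a node $a$ of $\Tcal$ with one-ended torso. The adhesion sets have bounded diameter in $G$, so every vertex of $G$ lies in finitely many of them, and hence in finitely many parts. Thus the pairs $(a',v)$ with $v\in\Vcal(a')$ form a set over $G$. In particular, the stabiliser of $a$ has finitely many orbits on $\Vcal(a)$.

Let $O$ be one of these orbits, and choose $b$ such that every vertex of the torso is within distance $b$ of $O$ in the torso. Let $X_0$ be the graph on $O$ in which two vertices are adjacent if their distance in the torso is at most $2b+1$. It is connected, transitive and quasi-isometric to the torso.

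The inclusion of $O$ is a Lipschitz map from $X_0$ to $G$. There is also a Lipschitz map $q$ from $G$ to $X_0$ which fixes $O$. To obtain it, first send all vertices outside $\Vcal(a)$ that belong to the same branch of $\Tcal-a$ to one vertex of the corresponding adhesion set. This maps adjacent vertices to equal or adjacent vertices of the torso. Then move to a nearest vertex of $O$.

Replacing edges by geodesics, the two maps induce linear maps $\iota_*$ and $q_*$ between the edge spaces over $\mathbb F_2$, which send cycle spaces to cycle spaces. Every cycle $C$ of $X_0$ satisfies
\[
C=q_*\iota_*C+\sum_{e\in C}(e+q_*\iota_*e).
\]
Here $\iota_*C$ is a sum of cycles of bounded length in $G$, and each $e+q_*\iota_*e$ is a closed walk of bounded length. So for some $r\geq1$, the cycle space of $X_0$ is generated by closed walks of length at most $r$.

Let $X$ be the graph on $O$ in which two vertices are adjacent if their distance in $X_0$ is at most $r$. Each of the above closed walks lies in a clique of $X$. The same holds for an edge of $X$ together with a geodesic of $X_0$ between its endpoints. Thus triangles generate the cycle space of $X$. Finally, the translates of the copy of $X$ on $\{a\}\times O$ form a graph over $G$ in which this copy is a component.
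\end{proof}

For the rest of this subsection let $X$ be as in the lemma and fix a root $o$. For $n\ge1$, let $C_n$ be the infinite component of $X-B_{n-1}(o)$. Its complement $A_n$ is finite and connected. Let $S_n$ be the set of vertices of $C_n$ with a neighbour in $A_n$. Every edge between $A_n$ and $S_n$ joins vertices at distance $n-1$ and $n$ from $o$. Put $N_n=\abs{A_n\cup S_n}$.

The first part of the next lemma is well known, see~\cite{BB,Tim}.

\begin{lem}\label{lem:spheres}
Each $S_n$ induces a connected subgraph, and $N_{n+1}-N_n\to\infty$.
\end{lem}
\begin{proof}
Suppose that $S_n$ splits into non-empty sets $S'$ and $S''$ with no edges between them. Let $E'$ be the set of edges between $A_n$ and $S'$. Every triangle contains an even number of edges of $E'$, and hence so does every cycle. But $A_n$ and $C_n$ are connected, so some cycle consists of an edge in $E'$, an edge between $A_n$ and $S''$, and paths inside $A_n$ and $C_n$. This is a contradiction.

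Since $A_n\cup S_n\subseteq A_{n+1}$, we have $N_{n+1}-N_n\ge\abs{S_{n+1}}$. Every ray meets $S_n$ for all large $n$, and the end of $X$ is thick. So $\abs{S_n}\to\infty$.
\end{proof}

We now define a local rule which recognises the sets $A_n\cup S_n$. A label consists of a \emph{kind}, which is \emph{inner}, \emph{spine} or \emph{outer}, and a \emph{level} $\ell(v)\in\Z/4\Z$. Call a configuration $(T,\lambda)$ \emph{admissible} if the following conditions hold.
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} The root is a spine vertex of level 0.
\item\label{B2} Children of inner vertices are inner, and children of outer vertices are outer. Every spine vertex has exactly one child which is not inner.
\item\label{B3} If $v\in V(T)$ is not outer, then $N(v)\subseteq V(T)$. If $v$ is outer, then it has a neighbour which is an inner or spine vertex.
\item\label{B4} If $u,v\in V(T)$ are adjacent in $X$, then $\ell(v)-\ell(u)\in\{-1,0,1\}$. This difference is $0$ if both vertices are outer. It is $1$ if $u$ is not outer and $v$ is outer or a child of $u$.
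\end{enumerate}
All these conditions can be checked on views. So there is a local rule which gives weight 1 to admissible configurations and weight 0 to all others.

\begin{lem}\label{lem:balls}
The vertex sets of admissible configurations are exactly the sets $A_n\cup S_n$ with $n\ge1$.
\end{lem}
\begin{proof}
Given $n$, let $\ell(v)=d(o,v)$ modulo 4. Each vertex of $A_n\setminus\{o\}$ has a neighbour in $A_n$ which is closer to $o$, and we choose one as its parent. By Lemma~\ref{lem:spheres} there is a spanning tree of $S_n$. Attach it by a single edge to some $u\in A_n$. Let the vertices of $S_n$ be outer, let the tree path from $o$ to $u$ be the spine, and let all other vertices be inner. This configuration is admissible.

Conversely, let $(T,\lambda)$ be admissible. Let $S$ be the set of outer vertices, let $A=V(T)\setminus S$, and let $C=V(X)\setminus A$. By \ref{B1} and \ref{B2}, the spine vertices form a path starting at $o$, and $S$ consists of one child of its last vertex and all descendants of this child. So $S$ is connected. By \ref{B3}, $S$ is precisely the set of vertices in $C$ with a neighbour in $A$. Every component of $X-A$ meets $S$, so $C$ is connected.

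By \ref{B4}, the level is constant on $S$. Extend it by this constant to all of $C$. Then along every oriented edge $uv$ of $X$, the level changes by some $\delta(u,v)\in\{-1,0,1\}$, which we now regard as an integer. The sum of $\delta$ around a triangle is divisible by 4 and has absolute value at most 3, so it vanishes. The sums of $\delta$ around closed walks at $o$ form a subgroup $m\Z$ of $\Z$. If $m\ne0$, then dividing by $m$ and reducing modulo 2 would give a non-zero linear functional on the cycle space which vanishes on all triangles. Thus $m=0$, and there is a function $f\colon V(X)\to\Z$ with $f(o)=0$ and $f(v)-f(u)=\delta(u,v)$ for all edges $uv$.

Clearly $f(v)\le d(o,v)$. For $v\in A$, condition \ref{B4} shows that $f(v)$ is the depth of $v$ in $T$, which is at least $d(o,v)$. So $f(v)=d(o,v)$ on $A$. On the connected set $C$, the function $f$ has a constant value $n$. By \ref{B4}, every vertex of $A$ with a neighbour in $C$ is at distance exactly $n-1$ from $o$. Hence $C$ is disjoint from $B_{n-1}(o)$, and it is an infinite component of $X-B_{n-1}(o)$. This means that $A=A_n$ and $S=S_n$.
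\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rule} for almost finitely presented graphs]
By Lemma~\ref{lem:balls}, the partition function of the above rule is $\sum_{n\ge1}a_nt^{N_n}$ with all $a_n>0$. By Lemmas~\ref{lem:spheres} and~\ref{lem:gaps}, it is not D-finite.
\end{proof}

\subsection{Amenable graphs}

Let $G$ be amenable with a thick end. Take an orbit $O$ of $\Gamma$, choose $b$ such that every vertex of $G$ is within distance $b$ of $O$, and join vertices of $O$ at distance at most $2b+1$. The result $X$ is a connected, transitive graph over $G$. By Lemma~\ref{lem:over} it is amenable and has a thick end. Let $d$ be its degree and fix a root $o$. Every ray meets all sufficiently large spheres around $o$, so
\begin{equation}\label{eq:growth}
\abs{B_r(o)}/r\to\infty\qquad(r\to\infty).
\end{equation}

An \emph{enclosure} is a pair $(T_0,U)$, where $T_0$ is a finite subtree of $X$ containing $o$ and $U$ is a union of finite components of $X-V(T_0)$. We write $m=\abs{V(T_0)}$ and $N=m+\abs U$.

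The first lemma compares $\abs U$ with $m$. Part (a) uses the averaging argument behind the isoperimetric inequality of Babai and Szegedy~\cite{BS}.

\begin{lem}\label{lem:enclosures}
\begin{enumerate}[label=(\alph*)]
\item Every enclosure satisfies $\abs U\le2m^2$.
\item There is a sequence of enclosures along which $m/\abs U\to0$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) By transitivity and compactness, every $v\in U$ lies on a two-way infinite geodesic. This geodesic meets $T_0$ on both sides of $v$, so $v$ is at distance less than $m/2$ from $T_0$. Hence $U$ has diameter less than $r=2m$.

For $i\in[r]$, let $K_i(x,v)$ be the probability that a uniformly chosen geodesic of length $r$ starting at $x$ is at $v$ after $i$ steps. The rows of $K_i$ sum to 1, and by transitivity all columns have the same sum $c$. For a finite set $A$, the sum of $K_i$ over $A\times A$ equals both $\abs A-O(\abs{\partial A})$ and $c\abs A-O(\abs{\partial A})$. Amenability gives $c=1$. Every geodesic of length $r$ starting in $U$ leaves $U$, and so it meets $T_0$. Therefore
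\[
\abs U\le\sum_{i=1}^r\sum_{x\in U}\sum_{v\in V(T_0)}K_i(x,v)\le rm=2m^2 .
\]

(b) Fix $r\ge1$ and let $A$ be a finite connected set containing $o$. Let $Q\subseteq A$ be maximal subject to containing $o$ and having pairwise distances greater than $2r$. The balls of radius $r$ around the vertices of $Q$ are disjoint, and each of their vertices lies in $A$ or within distance $r$ of $\partial A$. Thus $\abs Q\le\abs A/\abs{B_r(o)}+\abs{\partial A}$.

Every vertex of $A$ is within distance $2r$ of $Q$. Since $A$ is connected, $Q$ can be joined up by $\abs Q-1$ paths of length at most $4r+1$. Join each vertex of $\partial A$ to $Q$ by a path of length at most $2r$. Let $T_0$ be a spanning tree of the union of all these paths, and put $U=A\setminus V(T_0)$. As $\partial A\subseteq V(T_0)$, this is an enclosure. It satisfies $\abs U\ge\abs A-m$ and
\[
\frac m{\abs A}\le\frac{4r+1}{\abs{B_r(o)}}+(6r+1)\frac{\abs{\partial A}}{\abs A}.
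\]
By~\eqref{eq:growth}, the first term is small for large $r$. Once $r$ is fixed, amenability allows us to make the second term small. Here we may take $A$ connected by passing to a suitable component, and may assume $o\in A$ by transitivity.
\end{proof}

For an enclosure, let $\tau(T_0,U)$ be the number of spanning trees of $X[V(T_0)\cup U]$ which contain $T_0$. The constant $h$ in the next lemma is the tree entropy of Lyons~\cite{Lyo}. It is essential for us that the same constant occurs in both bounds.

\begin{lem}\label{lem:entropy}
There is a real number $h$ such that every enclosure satisfies
\[
e^{h\abs U}\le\tau(T_0,U)\le Ne^{hN+2}.
\]
\end{lem}
\begin{proof}
Let $L$ be the Laplacian of $X$, that is, $d$ times the identity minus the adjacency operator on $\ell^2(V(X))$. For $s>0$, let $h(s)$ be the diagonal entry of $\log(L+s)$, which is the same at all vertices. Summing along a ray $o=v_0,v_1,\dots$ and using the Cauchy--Schwarz inequality, we see that every real $f\in\ell^2(V(X))$ satisfies
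\[
f(o)^2=\sum_{i\geq0}\bigl(f(v_i)^2-f(v_{i+1})^2\bigr)\le2\langle f,Lf\rangle^{1/2}\norm f\le s^{-1/2}\langle f,(L+s)f\rangle .
\]
For $f=(L+s)^{-1}\mathbf 1_{\{o\}}$ this gives $0<h'(s)=f(o)\le s^{-1/2}$. So $h=\lim_{s\downarrow0}h(s)$ is finite, and $h\le h(s)\le h+2\sqrt s$.

For the lower bound, let $L_U$ be the principal submatrix of $L$ indexed by $U$. All neighbours of $U$ lie in $U\cup V(T_0)$. So the matrix-tree theorem, applied after contracting $T_0$, gives $\tau(T_0,U)=\det L_U$. Let $(f_i)$ be an orthonormal eigenbasis of $L_U$, extended by zero outside $U$. By Jensen's inequality,
\[
\log\det(L_U+s)=\sum_i\log\langle f_i,(L+s)f_i\rangle\ge\sum_i\langle f_i,\log(L+s)f_i\rangle=\abs Uh(s).
\]
Now let $s\downarrow0$.

For the upper bound, put $W=V(T_0)\cup U$ and let $L'$ be the Laplacian of the finite connected graph $X[W]$. Extending it by zero, we have $L\ge L'\oplus0$ as quadratic forms. The logarithm is operator monotone, so $\log(L+s)\ge\log((L'\oplus0)+s)$. Summing the diagonal entries over $W$ gives $Nh(s)\ge\log\det(L'+s)$. The product of the non-zero eigenvalues of $L'$ is $N$ times the number of spanning trees of $X[W]$. Hence
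\[
sN\tau(T_0,U)\le\det(L'+s)\le e^{N(h+2\sqrt s)},
\]
and the choice $s=N^{-2}$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rule} for amenable graphs]
Let $M=2^{d+1}d^2$ and use two labels, \emph{marked} and \emph{unmarked}. Consider the local rule which demands that the root is marked, that parents of marked vertices are marked, and that all neighbours of unmarked vertices lie in the tree. Subject to these conditions, it gives the value $M$ to unmarked vertices and $1$ to marked ones. In a configuration of non-zero weight, the marked vertices span a subtree $T_0$ and the unmarked ones form a set $U$ such that $(T_0,U)$ is an enclosure. The partition function is therefore
\[
\Phi(t)=\sum_{n}a_nt^n=\sum_{(T_0,U)}M^{\abs U}\tau(T_0,U)\,t^{N}.
\]
Put $\rho=e^{-h}/M$.

For $t>\rho$, Lemma~\ref{lem:entropy} shows that the term of an enclosure is at least $(t/\rho)^{\abs U}t^m$. These terms are unbounded along the sequence from Lemma~\ref{lem:enclosures}(b). So the radius of convergence of $\Phi$ is at most $\rho$.

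For $t=\rho$, the term of an enclosure is at most $e^2NM^{-m}$ by Lemma~\ref{lem:entropy}, and $N\le3m^2$ by Lemma~\ref{lem:enclosures}(a). A tree $T_0$ with $m$ vertices is traced out by a closed walk of length $2m-2$ starting at $o$, so there are at most $d^{2m}$ of them. Its complement has at most $dm$ components, so there are at most $2^{dm}$ choices of $U$. For every $j\ge0$ we obtain
\[
\sum_nn^ja_n\rho^n\le e^2\sum_{m\ge1}(3m^2)^{j+1}\Bigl(\frac{2^dd^2}{M}\Bigr)^m=e^2\sum_{m\geq1}(3m^2)^{j+1}2^{-m}<\infty .
\]
Thus $\Phi$ has radius of convergence exactly $\rho$, and all of its derivatives are bounded on $(0,\rho)$. By Lemma~\ref{lem:flat}, it is not D-finite.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

It only remains to combine the previous sections.

\begin{proof}[Proof of Theorem~\ref{thm:equivariant}]
Theorem~\ref{thm:rule} provides a partition function $\Phi$ which is not D-finite, and $\Phi$ is realisable by Proposition~\ref{pro:configs}. So there are a connected graph $H$ over $G$ and vertices $o,o'$ with $F_{H,o}(z)-F_{H,o'}(z)=az^b\Phi(cz^e)$. This series is not D-finite. The remaining properties of $H$ follow from Lemma~\ref{lem:over}.
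\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:lattice}]
If all ends of $G$ are thin, then the same holds for every $H$ as in (ii), so (ii) follows from~\cite[Theorem 1.1]{LL}. Algebraic series are D-finite, so (ii) implies (iii). If $G$ has a thick end, then one of the two series $F_{H,o}$ and $F_{H,o'}$ in Theorem~\ref{thm:equivariant} is not D-finite, so (iii) fails. For the corollary, apply Theorem~\ref{thm:equivariant} to $\Z^d$ acting on its standard Cayley graph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
We use the fact that a finitely generated group is virtually free if and only if its Cayley graphs have only thin ends, see~\cite{Woe89}. Let $\Gamma_0\le\Gamma$ be a subgroup as in the statement, and let $G_0$ and $G$ be Cayley graphs of $\Gamma_0$ and $\Gamma$. Then $G_0$ has a thick end and is almost finitely presented or amenable. Theorem~\ref{thm:rule}, applied to $\Gamma_0$, gives a graph $\Xcal_0$ over $G_0$ with a transitive component $X$, and a local rule on $X$ whose partition function is not D-finite.

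Form the induced graph $\Gamma\times_{\Gamma_0}\Xcal_0$, which consists of one copy of $\Xcal_0$ for each left coset of $\Gamma_0$. With the projection $(\gamma,x)\mapsto\gamma\pi(x)$, it is a graph over $G$ having $X$ as a component. Proposition~\ref{pro:configs} and Lemma~\ref{lem:over} now give the required graph $H$, as in the previous proofs.

If $\Gamma$ is virtually free, then every connected graph on which it acts freely and quasi-transitively is quasi-isometric to $G$ and has only thin ends. So its SAW-generating functions are algebraic by~\cite[Theorem 1.1]{LL}. Together with the case $\Gamma_0=\Gamma$, this proves the second statement.
\end{proof}

\end{document}
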